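\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\adiv}{\alpha_{\mathrm{div}}}
\newcommand{\anon}{\alpha_{\mathrm{nd}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title{Computing the best H\"older exponents of uniformly elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of uniformly elliptic equations with measurable coefficients are H\"older continuous. This was proved by De Giorgi and Nash for equations in divergence form, and by Krylov and Safonov for equations in non-divergence form. In dimension three and higher, finding the best exponents in these theorems is a long-standing problem.

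We prove that both exponents are computable functions of the dimension and the ellipticity ratio. We also show that they are attained, and that they are approached by self-similar solutions. In the non-divergence case these last two statements assume that the exponent is less than one.
\end{abstract}

\section{Introduction}

Consider the equations
\begin{equation}\label{div}
\dv(A(x)\nabla u)=0
\end{equation}
and
\begin{equation}\label{nd}
\tr(A(x)D^2u)=0
\end{equation}
in a domain of $\R^n$, $n\ge2$, where $A$ is a measurable field of symmetric matrices with $I\le A\le\Lambda I$. De Giorgi \cite{DG} and Nash \cite{Na} proved that solutions of (\ref{div}) are H\"older continuous, with an exponent depending only on $n$ and $\Lambda$. Krylov and Safonov \cite{KS} did the same for (\ref{nd}). Let $\adiv(n,\Lambda)$ and $\anon(n,\Lambda)$ be the suprema of those $\alpha\le1$ for which all solutions of (\ref{div}), respectively (\ref{nd}), are locally $C^{0,\alpha}$. As usual, (\ref{nd}) is understood through Pucci's inequalities; see Section~\ref{eqs}.

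In the plane, Piccinini and Spagnolo \cite{PS} showed in 1972 that $\adiv(2,\Lambda)=\Lambda^{-1/2}$, and that this exponent is attained. Their argument is two-dimensional. For $n\ge3$, lower bounds come from quantitative versions of the regularity proofs, such as the bound $\adiv\ge\exp(-C_n\sqrt\Lambda)$ of Bombieri and Giusti \cite{BG}. Upper bounds come from examples, such as the homogeneous solutions of Meyers \cite{Me} for (\ref{div}) and of Safonov \cite{Sa} for (\ref{nd}). Safonov's examples show that $\anon(n,\Lambda)\to0$ as $\Lambda\to\infty$.

To our knowledge, no procedure was known that closes the gap between the two kinds of bound for given $n\ge3$ and $\Lambda$. The obstacle is that a solution may decay slowly over a great many scales, with no evident way of continuing this behavior to all scales. We show that it can always be continued, at the cost of a constant factor. This gives the following result.

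\medskip
\noindent\textbf{Main Theorem}. \emph{There is an algorithm which, given $n\ge2$, a real number $\Lambda>1$ and a rational $\varepsilon>0$, computes $\adiv(n,\Lambda)$ and $\anon(n,\Lambda)$ with error at most $\varepsilon$.}

\emph{Moreover, let $\alpha=\adiv(n,\Lambda)$, or let $\alpha=\anon(n,\Lambda)$ if this number is less than $1$. Then, for the corresponding equation:}
\begin{itemize}
\item[(a)] \emph{every solution is locally $C^{0,\alpha}$, and some solution satisfies $\osc_{B_r}u\ge r^\alpha$ for all $r<1$;}
\item[(b)] \emph{for every $\varepsilon>0$ there are $\rho\in(0,1)$, $\alpha'\in[\alpha,\alpha+\varepsilon]$, a field $A$ and a nonzero solution $u$ on $\R^n$ with $A(\rho x)=A(x)$ and $u(\rho x)=\rho^{\alpha'}u(x)$.}
\end{itemize}

In particular, both exponents are continuous in $\Lambda$. We obtain neither a closed formula nor a bound on the running time. In this respect the result resembles Rettinger's theorem that Bloch's constant is computable \cite{Re}.

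The proof turns a solution that decays slowly over a finite range of scales into one that is exactly affine, or exactly quadratic, at both ends of the range. Such a solution can be inserted into itself. Inserting a structure that leaves the surrounding field undisturbed is a device from the theory of composites \cite[Chapter 7]{Mi}, and it is also used in convex integration for elliptic equations \cite{AFS}. The conclusions (a) and (b) parallel the theorems of Barabanov \cite{Ba} and of Berger and Wang \cite{BW} on the joint spectral radius, although we do not use those theorems.

\section{Preliminaries}

\subsection{Computable analysis}

We follow \cite{We}. A real input is supplied through rational approximations of any requested accuracy. A real quantity is \emph{upper semicomputable} if an algorithm lists rational upper bounds whose infimum is that quantity. \emph{Lower semicomputable} is defined symmetrically, and a quantity is \emph{computable} if it is both. All our algorithms are uniform in $n$ and $\Lambda$. A constant is \emph{effective} if a valid value for it can be computed from $n$, from rational bounds $1<\Lambda_0\le\Lambda\le\Lambda_1$, and from any other parameters indicated.

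A computable metric space is \emph{computably compact} if it is compact and a finite $2^{-k}$-net can be computed from $k$. On such a space the maximum of a computable function is computable.

\begin{lemma}\label{max}
Let $X$ be computably compact, let $f,f_1,f_2,\dots$ be uniformly computable real functions on $X$, and suppose that $\cK=\{x: f_i(x)\le0\text{ for all }i\}$ is not empty. Then $\max_{\cK}f$ is upper semicomputable.
\end{lemma}

\begin{proof}
The numbers $\max_X\big(f-k\sum_{i\le k}\max(f_i,0)\big)$ are uniformly computable. By compactness they decrease to $\max_\cK f$.
\end{proof}

\subsection{Uniformly elliptic equations}\label{eqs}

Put $\kappa=(1+\Lambda)/2$. A symmetric matrix, or a measurable field of them, is \emph{admissible} if $I\le A\le\Lambda I$, that is, if $\|A-\kappa I\|\le\kappa-1$. A field is \emph{neutral} on a set if it equals $\kappa I$ there. We write $B_r=B(0,r)$, and $\|\cdot\|_E$ for the norm of $L^2(E)$. The letters $c,C$ denote positive constants that may change from line to line.

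Let $\cD(\Omega)$ be the set of $u\in H^1_{\rm loc}(\Omega)$ that solve (\ref{div}) weakly for some admissible $A$. For vectors $p,\sigma\in\R^n$,
\begin{equation}\label{cone}
\sigma=Ap\text{ for some admissible }A\iff|\sigma-\kappa p|\le(\kappa-1)|p|.
\end{equation}
For the implication from right to left, take $A-\kappa I$ to be a multiple of a reflection or of the identity. This choice can be made measurably.

Let $\cP^-(X)$ and $\cP^+(X)$ be the minimum and maximum of $\tr(AX)$ over admissible matrices. Let $\cN(\Omega)$ be the set of continuous $u$ with $\cP^-(D^2u)\le0\le\cP^+(D^2u)$ in the viscosity sense. These are our solutions of (\ref{nd}), and they include all strong solutions. A \emph{classical pair} $(A,u)$ consists of a H\"older continuous admissible field and a $C^2$ solution of (\ref{nd}). For such a field, the Dirichlet problem in a ball is uniquely solvable \cite[Chapter 6]{GT}. We use the following facts, in which $t=|x|-1$.

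\begin{itemize}
\item[(N-1)] The class $\cN$ is closed under locally uniform limits, multiplication by real numbers and addition of affine functions. Its members satisfy the Harnack inequality and the interior H\"older estimate, whose proofs give effective constants \cite[Chapters 2--4]{CC}.

\item[(N-2)] (Strong maximum principle and Hopf's lemma.) If $u\in\cN(B_1)$, $u\le0$ and $u\not\equiv0$, then $u\le-c|t|$ in $B_1$ for some $c>0$.

\item[(N-3)] (Krylov's boundary estimate; see \cite[Theorem 1.1]{SS}.) Let $\Omega$ be $B_1$ or $B_2\setminus\overline B_1$, and let $u\in\cN(\Omega)\cap C(\overline\Omega)$ equal $f\in C^2$ on $\partial B_1$. Then $u(x)=f(x/|x|)+t\,G(x/|x|)+O(|t|^{1+\theta})$ near $\partial B_1$, where $\theta=\theta(n,\Lambda)>0$. The norm of $G$ in $C^{0,\theta}(\partial B_1)$ is bounded in terms of $n$, $\Lambda$, $\sup|u|$ and $\|f\|_{C^2}$.

\item[(N-4)] If $u\in\cN$ near $y\in\partial B_1$, then there are no $\varphi\in C^2$ and $c>0$ such that $u\le\varphi-c|t|$ near $y$, with equality at $y$. Otherwise $\varphi-Lt^2$ would touch $u$ from above at $y$ for every $L$, and $\cP^+$ of its Hessian at $y$ is negative for large $L$.
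\end{itemize}

Let $[u]_r=\min_\ell\sup_{B_r}|u-\ell|$, the minimum being over affine functions. For $0<r\le1$ define
\begin{align*}
W(r)&=\sup\{\|\nabla u\|_{B_r}: u\in\cD(B_1),\ \|\nabla u\|_{B_1}\le1\},\\
\omega(r)&=\sup\{[u]_r: u\in\cN(B_1),\ |u|\le1\}.
\end{align*}
Both functions are non-decreasing and, by scaling, submultiplicative. By Fekete's lemma the limits
\[
\gamma=\lim_{r\to0}\frac{\log W(r)}{\log r},\qquad \beta=\lim_{r\to0}\frac{\log\omega(r)}{\log r}
\]
exist, and
\begin{equation}\label{fekete}
W(r)\ge r^\gamma,\qquad\omega(r)\ge r^\beta .
\end{equation}
The functions $x_1$ and $x_1x_2$ show that $\gamma\le n/2$ and $\beta\le2$. The De Giorgi--Nash theorem and Caccioppoli's inequality give $\gamma>(n-2)/2$, and (N-1) gives $\beta>0$.

\section{Computability of the De Giorgi--Nash exponent}

We first reverse the inequality $W(r)\ge r^\gamma$ up to a constant factor, and then use this to compute $\gamma$. All constants in this section are effective.

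\begin{definition}
A \emph{cell} with radius $\rho<1$ and gain $g>0$ is an admissible field $A$ on $\R^n$, together with a solution $U$ of (\ref{div}), such that:
\begin{itemize}
\item outside $B_1$, the field $A$ is neutral and $U=x_1$;
\item on some ball $B(x_0,\rho)\subset B_1$, the field $A$ is neutral and $\nabla U=ge_1$.
\end{itemize}
\end{definition}

\begin{theorem}\label{Wsharp}
There is an effective $C$ such that $r^\gamma\le W(r)\le Cr^\gamma$ for $0<r\le1$.
\end{theorem}

\begin{proof}
Propositions \ref{makecell} and \ref{iterate} below give two facts:
\begin{enumerate}
\item[i)] if $r\le1/4$ and $W(4r)\le2^nW(r)$, there is a cell with $\rho\le r$ and $g\rho^{n/2}\ge cW(r)$;
\item[ii)] every cell satisfies $g\rho^{n/2}\le\rho^\gamma$.
\end{enumerate}
Given $k$, let $r$ maximize $r^{-\gamma}W(r)$ over $\{1,2^{-1},\dots,2^{-k}\}$. If $r\ge1/2$, the maximum is at most $2^{n/2}$. Otherwise $W(4r)\le4^\gamma W(r)\le2^nW(r)$, and the maximum is at most $1/c$ by i) and ii). Monotonicity of $W$ extends the bound to all radii.
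\end{proof}

The construction of cells needs three lemmas. The first joins a nearly affine harmonic function to an affine one. Put $\eta=(\kappa-1)/(16\kappa)$.

\begin{lemma}\label{glue}
Let $\Sigma=\{s<|x|<2s\}$, and let $\ell$ be affine and non-constant. Let $h$ be harmonic near $\overline\Sigma$, with zero flux through $\partial B_s$. Suppose that $h$ vanishes at some point of $\partial B_s$ and that $|\nabla h|\le\eta|\nabla\ell|$ on $\Sigma$.

Choose either boundary sphere of $\Sigma$. Then there are an admissible $A$ on $\Sigma$ and a solution $u$ of (\ref{div}) whose trace and radial flux are $\ell+h$ and $\kappa\partial_r(\ell+h)$ on that sphere, and $\ell$ and $\kappa\partial_r\ell$ on the other.
\end{lemma}

\begin{proof}
We may assume $s=1$ and $|\nabla\ell|=1$. Then $|h|\le(\pi+1)\eta$. Let $\chi$ be the affine function of $|x|$ that equals $1$ on the chosen sphere and $0$ on the other.

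On each sphere of radius between $1$ and $2$, the function $-\nabla\chi\cdot\nabla h$ has mean zero. It is therefore the divergence of a tangential gradient field $\tau$. The gradient of the Green function of the unit sphere has $L^1$ norm $\pi/2$, as one sees by integrating its flux through the parallels. Hence $|\tau|\le\pi\eta$. Put
\[
u=\ell+\chi h,\qquad\sigma=\kappa(\nabla\ell+\chi\nabla h+\tau).
\]
Then $\dv\sigma=0$, and $u$ and the radial component of $\sigma$ have the required boundary values. Also $|\nabla u|\ge1-(\pi+2)\eta\ge1/2$, so
\[
|\sigma-\kappa\nabla u|=\kappa|\tau-h\nabla\chi|\le8\kappa\eta\le(\kappa-1)|\nabla u|.
\]
Now apply (\ref{cone}).
\end{proof}

Let $\mathcal G\subset L^2(\R^n;\R^n)$ be the closed subspace of gradients. For an admissible $A$ on $\R^n$ and $\Phi\in L^2(\R^n;\R^n)$, define $T_A\Phi\in\mathcal G$ by
\[
\langle AT_A\Phi,G\rangle=\langle\Phi,G\rangle\quad\text{for all }G\in\mathcal G.
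\]
The operator $T_A$ is self-adjoint and has norm at most $1$. For two admissible fields,
\begin{equation}\label{resolvent}
\langle\Psi,T_A\Phi\rangle=\langle\Psi,T_{A'}\Phi\rangle+\langle T_A\Psi,(A'-A)T_{A'}\Phi\rangle.
\end{equation}
For measurable sets $E,F$, put $N_A(E,F)=\|1_ET_A1_F\|=N_A(F,E)$. If $\Phi$ vanishes on $B_R$, then $T_A\Phi$ is the gradient of a solution in $B_R$. Thus
\begin{equation}\label{NW}
N_A(B_s,B_R^c)\le W(s/R)\qquad(s\le R).
\end{equation}

\begin{lemma}\label{start}
For each $r\le1$ there is an admissible $A$ with $N_A(B_r,B_1^c)\ge cW(r)$.
\end{lemma}

\begin{proof}
Take a solution $w$ in $B_1$, with field $A$, such that $\|\nabla w\|_{B_1}\le1$ and $\|\nabla w\|_{B_r}\ge W(r)/2$. Extend $A$ by $\kappa I$, and extend $w$ so that $\|\nabla w\|_{\R^n}\le C$.

The functional $\nabla\varphi\mapsto\langle A\nabla w,\nabla\varphi\rangle$ on $\mathcal G$ vanishes when $\varphi\in H^1_0(B_1)$. So its value is unchanged if we replace $\varphi$ in $B_1$ by the harmonic extension of its trace. The energy of this extension is at most the energy of $\varphi$ outside $B_1$. Indeed, a normalized spherical harmonic of degree $k\ge1$ has least interior energy $k$ and least exterior energy $k+n-2$.

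The functional is therefore bounded by $C\|\nabla\varphi\|_{B_1^c}$. Hence it is represented by some $\Phi$ supported in $B_1^c$, of norm at most $C$. This means that $T_A\Phi=\nabla w$.
\end{proof}

The next lemma lets us make the field neutral on a set while keeping a lower bound for $N_A$ on a slightly smaller set.

\begin{lemma}\label{neutral}
Let $E_0\subset\dots\subset E_m$ and $F$ be measurable sets. Let $A_j$ equal $\kappa I$ on $E_j$ and $A$ elsewhere. Then
\[
N_A(E_0,F)\le\kappa\max_{1\le j\le m}\Big(N_{A_j}(E_{j-1},F)+m^{-1/2}N_{A_j}(E_j,F)\Big).
\]
\end{lemma}

\begin{proof}
Let $\Psi$ and $\Phi$ be unit vectors supported in $E_0$ and $F$. Since $\|T_A\Psi\|\le1$, there is a $j$ with $\|T_A\Psi\|_{E_j\setminus E_{j-1}}\le m^{-1/2}$. Apply (\ref{resolvent}) with $A'=A_j$. The first term on the right is at most $N_{A_j}(E_{j-1},F)$. The second is an integral over $E_j$. Its part over $E_{j-1}$ is at most $(\kappa-1)N_{A_j}(E_{j-1},F)$, and the rest is at most $(\kappa-1)m^{-1/2}N_{A_j}(E_j,F)$.
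\end{proof}

\begin{proposition}\label{makecell}
If $r\le1/4$ and $W(4r)\le DW(r)$, there is a cell with $\rho\le r$ and $g\rho^{n/2}\ge cW(r)$. The constant $c$ is effective in $D$ and independent of $r$.
\end{proposition}

\begin{proof}
Write $M=W(r)$. By (\ref{NW}), every admissible field satisfies
\begin{equation}\label{upper}
N_A(B_{2r},B_{1/2}^c)\le DM.
\end{equation}

\emph{Step 1: making both ends neutral.} Start with the field of Lemma \ref{start}. Apply Lemma \ref{neutral} with $E_j=B_{(1+j/m)r}$ and $F=B_1^c$. By (\ref{upper}), the term containing $m^{-1/2}$ can be absorbed if $m$ is a large effective constant. We obtain radii $r\le s'<s\le2r$, with $s-s'=r/m$, and a field neutral on $B_s$ with $N_A(B_{s'},B_1^c)\ge cM$.

Apply the lemma again, with $E_j=B_{1-j/(2m')}^c$, $F=B_{s'}$ and a large effective $m'$. We obtain radii $1/2\le R<R'\le1$, with $R'-R=1/(2m')$, and a field $A$ that is neutral on $B_s\cup B_R^c$ and satisfies
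\[
N_A(B_{s'},B_{R'}^c)\ge cM.
\]

\emph{Step 2: moving the source away.} Let $K\ge2$ be a constant, to be fixed in Step 3 in terms of $n$ and $\Lambda$ only. Choose a unit vector $\Psi$ supported in $B_{s'}$ such that the function $e(a)=\|T_A\Psi\|^2_{B_a^c}$ satisfies $e(R')\ge cM^2$. By (\ref{upper}), $e(R)\le D^2M^2$.

Outside $B_R$, the field $T_A\Psi$ is the gradient of a harmonic function of finite energy. Expansion in spherical harmonics gives $e(a)=\sum_kb_ka^{-(2k+n-2)}$ for $a\ge R$, with $b_k\ge0$. So $\log e$ is convex in $\log a$. With $\theta=\log(4K/R)/\log(R'/R)$, we get
\[
e(4K)\ge e(R')^\theta e(R)^{1-\theta}\ge cM^2.
\]
Since $T_A$ is self-adjoint, there is a unit vector $\Phi$ supported outside $B_{4K}$ such that $\nabla v=T_A\Phi$ satisfies $\|\nabla v\|_{B_{s'}}\ge cM$.

\emph{Step 3: the outer end.} Let $\nabla\psi=T_A((\kappa I-A)e_1)$. Then $x_1+\psi$ solves (\ref{div}) in $\R^n$. Both functions $U=x_1+\psi\pm v$ solve it in $B_{4K}$, and we choose the sign so that
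\begin{equation}\label{Ulower}
\|\nabla U\|_{B_{s'}}\ge cM.
\end{equation}
The function $h=U-x_1$ is harmonic for $1<|x|<4K$, and $\|\nabla h\|_{\R^n}\le1+\kappa|B_1|^{1/2}$. It has zero flux through the spheres in this region, because $A\nabla U$ is divergence-free in $B_{4K}$. By the mean value property, we can fix $K$ so that $|\nabla h|\le\eta$ for $K\le|x|\le2K$. Lemma \ref{glue} now changes $A$ and $U$ outside $B_K$ to give a solution on $\R^n$ that equals $x_1$ plus a constant outside $B_{2K}$, where the field is neutral.

\emph{Step 4: the inner end.} By (\ref{Ulower}) there is an $x_0\in B_{s'}$ with
\[
g:=|\nabla U(x_0)|\ge cMr^{-n/2}.
\]
The function $U$ is harmonic in $B_s$, and $\|\nabla U\|_{B_s}\le W(2r)\|\nabla U\|_{B_1}\le CM$. Hence $|D^2U|\le CMr^{-n/2-1}$ on $B(x_0,r/(2m))$. It follows that $|\nabla U-\nabla U(x_0)|\le\eta g$ on a ball $B(x_0,cr)$. Lemma \ref{glue} makes $U$ affine, with gradient $\nabla U(x_0)$, on the concentric ball of half the radius.

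At most $\lceil\pi/\eta\rceil$ further applications of that lemma, each with an affine $h$ and each halving the radius, rotate this gradient to $ge_1$. Finally, replace $A(x)$ by $A(2Kx)$ and $U(x)$ by $U(2Kx)/(2K)$, and subtract a constant. The result is a cell with gain $g$ and radius $\rho=cr\le r$.
\end{proof}

\begin{proposition}\label{iterate}
Every cell satisfies $g\rho^{n/2}\le\rho^\gamma$. Moreover, it gives rise to an admissible field $A_\infty$ and a nonzero solution $u$ on $\R^n$ with $A_\infty(\rho x)=A_\infty(x)$ and $u(\rho x)=g\rho\,u(x)$.
\end{proposition}

\begin{proof}
Let $S(x)=x_0+\rho x$ and $\mu=g\rho$, and put
\[
U_k=x_1+\sum_{j=0}^{k-1}\mu^j\,(U-x_1)\circ S^{-j}.
\]
Let $A_k=A\circ S^{-j}$ on $S^jB_1\setminus S^{j+1}B_1$ for $0\le j<k$, and let $A_k$ be neutral elsewhere. By induction, $\nabla U_k=g^ke_1$ on $S^kB_1$, and
\[
A_k\nabla U_k=\kappa e_1+\sum_{j=0}^{k-1}g^j\,(A\nabla U-\kappa e_1)\circ S^{-j}.
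\]
This field is divergence-free, so $U_k$ is a solution. As $U_k=x_1$ on $\partial B_2$, the Dirichlet principle gives $\|\nabla U_k\|_{B_2}^2\le\Lambda|B_2|$. Apply the definition of $W$ in the unit ball concentric with $S^kB_1$. We get
\[
(g\rho^{n/2})^k\le CW(\rho^k).
\]
Taking $k$th roots and letting $k\to\infty$ proves the inequality. Since $\gamma>(n-2)/2$, it also shows that $\mu<1$.

Outside any neighborhood of the fixed point of $S$, the sequences $A_k$ and $U_k$ are eventually constant. By the energy bound, their limits $A_\infty$ and $u$ solve (\ref{div}) across this point too. On $B_1$ we have $A_\infty\circ S=A_\infty$, and $u\circ S-\mu u$ is constant. Since $\mu\ne1$, we can make this constant zero by adding a constant to $u$. Move the fixed point to the origin, and extend $A_\infty$ and $u$ from a neighborhood of it by the scaling relations.
\end{proof}

It remains to estimate $W(r)$ at a fixed scale. Let $Q=(-1,1)^n$, and define
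\[
z_r(u)=r^{-1}\min_{a\in\R}\|u-a\|_{B_r},\qquad Z(r)=\sup\{z_r(u):u\in\cD(Q),\ \|\nabla u\|_Q\le1\}.
\]
The inequalities of Caccioppoli and Poincar\'e give $cW(r/(2\sqrt n))\le Z(r)\le CW(r)$. By Theorem \ref{Wsharp},
\begin{equation}\label{Z}
cr^\gamma\le Z(r)\le Cr^\gamma\qquad(0<r\le1).
\end{equation}
The first half of the next proof makes effective the div--curl argument used for compactness in homogenization \cite{MT}.

\begin{lemma}\label{Zcomp}
For rational $r$, the number $Z(r)$ is computable, uniformly in $r$. The set of $u\in\cD(Q)$ with mean zero and $\|\nabla u\|_Q\le1$ is compact in $L^2(Q)$.
\end{lemma}

\begin{proof}
\emph{Upper bounds.} Let $X$ consist of the pairs $(u,\sigma)$, where $u\in H^1(Q)$ has mean zero, $\|\nabla u\|_Q\le1$, and $\sigma$ is a vector field with $\|\sigma\|_Q\le\Lambda_1$. Use the strong $L^2$ topology for $u$ and the weak one for $\sigma$. Cosine expansions show that $X$ is computably compact.

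Let $\cK\subset X$ consist of the pairs with $\dv\sigma=0$ and $\sigma=A\nabla u$ for an admissible $A$. By (\ref{cone}), the second condition says that
\[
H:=|\sigma|^2+\Lambda|\nabla u|^2-2\kappa\,\sigma\cdot\nabla u\le0\quad\text{almost everywhere.}
\]
Let $b=\prod_i(1-x_i^2)$. The first condition says that $\int\sigma\cdot\nabla(bP)=0$ for all rational polynomials $P$. Assume it, and consider the inequalities
\begin{equation}\label{tests}
\int\varphi\,(2\zeta\cdot\sigma-|\zeta|^2-\Lambda|\xi|^2)-2\Lambda\int u\dv(\varphi\xi)+2\kappa\int u\,\sigma\cdot\nabla\varphi\le0,
\end{equation}
where $\varphi=bP^2$ and $\xi,\zeta$ are rational polynomial vector fields. Integration by parts shows that the supremum of the left side over $\xi,\zeta$ is $\int\varphi H$. The functions $bP^2$ approximate uniformly every non-negative member of $C_c(Q)$. So the inequalities (\ref{tests}) are together equivalent to $H\le0$.

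All these integrals, and $z_r$, are computable functions on $X$. For the last integral in (\ref{tests}), this holds because $u$ is given strongly and $\sigma$ is bounded. Hence $\cK$ is compact, and $Z(r)$ is upper semicomputable by Lemma \ref{max}.

\emph{Lower bounds.} Let $u$ be a non-constant rational polynomial and $\sigma$ a divergence-free rational polynomial field. Compute
\[
d=\big\|\max\big(|\sigma-\kappa\nabla u|-(\kappa-1)|\nabla u|,\,0\big)\big\|_Q.
\]
By (\ref{cone}) there is an admissible $A$ with $\|A\nabla u-\sigma\|_Q=d$. Let $\tilde u$ solve (\ref{div}) with the boundary values of $u$. Testing with $u-\tilde u$ gives $\|u-\tilde u\|_Q\le\|\nabla(u-\tilde u)\|_Q\le d$. Therefore
\[
Z(r)\ge\frac{z_r(u)-d/r}{\|\nabla u\|_Q+d}.
\]
These bounds have supremum $Z(r)$, because polynomial pairs approximate every member of $\cK$ in $H^1\times L^2$. For $\sigma$, first dilate and mollify, then write the result as the divergence of a smooth antisymmetric matrix field, and approximate that field in $C^1$.
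\end{proof}

\begin{theorem}\label{divmain}
We have $\adiv=\gamma-(n-2)/2$. This number is computable from $n$ and $\Lambda$, and part (a) of the Main Theorem holds for (\ref{div}).
\end{theorem}

\begin{proof}
Put $\alpha=\gamma-(n-2)/2\in(0,1]$. By Theorem \ref{Wsharp} and Morrey's Dirichlet growth theorem, every solution is locally $C^{0,\alpha}$.

Let $u_k$ have mean zero and attain $Z(1/k)$. For $2/k\le r\le1$, the inequalities of Poincar\'e and Caccioppoli and Theorem \ref{Wsharp} give
\[
ck^{-\gamma}\le\|\nabla u_k\|_{B_{1/k}}\le C(kr)^{-\gamma}\|\nabla u_k\|_{B_{r/2}}\le C(kr)^{-\gamma}z_r(u_k).
\]
By Lemma \ref{Zcomp}, a subsequence converges to a solution $u$ with $z_r(u)\ge cr^\gamma$ for all $r\le1$. Hence $\osc_{B_r}u\ge cr^\alpha$. This proves (a), after multiplying $u$ by a constant, and shows that $\alpha=\adiv$.

Finally, (\ref{Z}) gives $|\gamma+k^{-1}\log_2Z(2^{-k})|\le C/k$ with $C$ effective. So $\gamma$ is computable by Lemma \ref{Zcomp}.
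\end{proof}

\begin{corollary}
Part (b) of the Main Theorem holds for (\ref{div}).
\end{corollary}

\begin{proof}
By Theorem \ref{Wsharp}, Proposition \ref{makecell} applies to all $r\le1/4$ with a single value of $D$. So there are cells of arbitrarily small radius with $c\rho^\gamma\le g\rho^{n/2}\le\rho^\gamma$. Write $g\rho=\rho^{\alpha'}$. Then $0\le\alpha'-\adiv\le C/\log(1/\rho)$, and Proposition \ref{iterate} provides the solution.
\end{proof}

\section{The Krylov--Safonov exponent is computable}

Affine functions solve (\ref{nd}) for every $A$, so here the harmonic polynomial $q=x_1x_2$ takes the place of $x_1$. A \emph{quadratic cell} with radius $\rho<1$ and gain $g>0$ is a classical pair $(A,U)$ on $\R^n$ such that:
\begin{itemize}
\item outside $B_1$, the field $A$ is neutral and $U=q$;
\item on some ball $B(x_0,\rho)\subset B_1$, the field $A$ is neutral and $U-gq$ is affine.
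\end{itemize}
We replace the energy estimates of the previous section by compactness arguments. Constants in this section are therefore effective only when we say so.

\begin{theorem}\label{omsharp}
There is a constant $C$ such that $r^\beta\le\omega(r)\le Cr^\beta$ for $0<r\le1$. There are also a constant $c>0$ and quadratic cells of arbitrarily small radius with $c\rho^\beta\le g\rho^2\le\rho^\beta$.
\end{theorem}

\begin{proof}
Proposition \ref{makeq} and Lemma \ref{close} below give two facts:
\begin{enumerate}
\item[i)] if $r\le1/16$ and $\omega(16r)\le D\omega(r)$, there is a quadratic cell with $\rho\le r$ and $g\rho^2\ge c(D)\omega(r)$;
\item[ii)] every quadratic cell satisfies $g\rho^2\le\rho^\beta$.
\end{enumerate}
Let $r$ maximize $r^{-\beta}\omega(r)$ over $\{1,2^{-1},\dots,2^{-k}\}$. Either $r>1/16$, or i) applies with $D=256$. In both cases the maximum is bounded independently of $k$, which proves the first assertion. It follows that i) applies to all $r\le1/16$ with a single $D$, and this proves the second.
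\end{proof}

\begin{lemma}\label{close}
Every quadratic cell satisfies $g\rho^2\le\rho^\beta$. Moreover, there are effective $\eta_0,c_0\in(0,1)$ with the following property. Let $(A,U)$ be a classical pair in $B_1$, with $A$ neutral outside $B_{1/2}$ and on a ball $B(x_0,s)\subset B_{1/2}$. Let $p$ be a harmonic quadratic polynomial with $|D^2p|=g|D^2q|>0$. If
\[
|U-q|\le\eta_0\ \text{ on }B_1\setminus B_{1/2},\qquad|U-p|\le\eta_0gs^2\ \text{ on }B(x_0,s),
\]
then there is a quadratic cell with radius $c_0s$ and gain $g$.
\end{lemma}

\begin{proof}
Given a quadratic cell, put $S(x)=x_0+\rho x$, $\mu=g\rho^2$ and
\begin{equation}\label{series}
U_k=q+\sum_{j=0}^{k-1}\mu^j\,(U-q)\circ S^{-j}.
\end{equation}
With $A_k$ as in Proposition \ref{iterate}, $(A_k,U_k)$ is a classical pair, and $U_k-g^kq$ is affine on $S^kB_1$. By the maximum principle, $|U_k|\le2$ on $B_2$. Hence $\mu^k[q]_1\le2\omega(\rho^k)$, and letting $k\to\infty$ gives $\mu\le\rho^\beta$.

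For the second assertion, let $|X|$ denote the Frobenius norm of a symmetric matrix $X\ne0$. The matrix
\[
A(X)=\kappa\big(I-|X|^{-2}(\tr X)X\big)
\]
satisfies $\tr(A(X)X)=0$, and equals $\kappa I$ when $\tr X=0$. It is admissible when $\kappa|\tr X|\le(\kappa-1)|X|$.

The functions $U-q$ and $U-p$ are harmonic in the two neutral regions. Use fixed smooth cutoffs to pass from $U$ to $q$ across $\{5/8\le|x|\le7/8\}$, and from $U$ to $p$ across $\{s/4\le|x-x_0|\le s/2\}$. By interior estimates for harmonic functions, the new Hessian $X$ is within $C\eta_0$ of $D^2q$ on the first shell and within $C\eta_0g$ of $D^2p$ on the second, with $C$ effective. For small $\eta_0$ we may therefore use the coefficients $A(X)$ on both shells.

Finally, join $D^2p$ to $gD^2q$ by an arc of traceless symmetric matrices of constant norm. Divide the arc into an effective number of short steps, and perform one more cutoff of the same kind for each step.
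\end{proof}

To construct quadratic cells we need to add solutions of one linear equation. We therefore pass first from viscosity solutions to classical pairs.

\begin{lemma}\label{approx}
If $u\in\cN(B_1)$ and $\varepsilon>0$, there is a classical pair $(A,v)$ in $B_{1/2}$ with $|u-v|\le\varepsilon$.
\end{lemma}

\begin{proof}
Put $\delta=\varepsilon/5$. For $k>0$, solve $\cP^-(D^2w)=k(w-u)$ in $B_{3/4}$, with $w=u$ on the boundary. The solution exists by Perron's method \cite{CIL}. It is $C^2$ in the interior, because $\cP^-$ is concave and the right side is locally H\"older continuous \cite[Chapters 6 and 8]{CC}.

At a positive maximum of $w-u$ we would have $\cP^-(D^2w)\le0<k(w-u)$. Thus $w\le u$, and so $\cP^-(D^2w)\le0$. A fixed smooth function between $u-\delta$ and $u-\delta/2$ is a subsolution when $k$ is large, so then $w\ge u-\delta$. Put $w_+=w-\delta|x|^2$. By a partition of unity there is a smooth admissible $A_+$ on $\overline B_{1/2}$ with $\tr(A_+D^2w_+)<0$. The same argument applied to $-u$ gives $w_-$ and $A_-$ with $\tr(A_-D^2w_-)>0$. We have $|w_\pm-u|\le2\delta$.

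Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. Solve
\[
\tr(AD^2v)=0,\qquad A=\chi(v-u)A_++(1-\chi(v-u))A_-,
\]
in $B_{1/2}$, with $v=u$ on the boundary. A classical solution exists by Schauder's fixed point theorem. Indeed, the linear problems obtained by freezing $v$ in $A$ satisfy a global H\"older estimate independent of $v$ \cite[Chapter 9]{GT}.

If $\max(v-w_+)>3\delta$, the maximum is attained at an interior point where $v>u+\delta$. There $0=\tr(A_+D^2v)\le\tr(A_+D^2w_+)<0$, which is impossible. Likewise $v\ge w_--3\delta$. Hence $|v-u|\le5\delta$.
\end{proof}

The next two lemmas make the field neutral at the outer end and at the inner end. As before, $t=|x|-1$.

\begin{lemma}\label{outer}
Given $\varepsilon>0$ and $K\ge4$, there is a constant $C$ with the following property. For every classical pair $(A,w)$ in $B_2$ with $|w|\le2$, there is a classical pair $(A',w')$ in $B_K$ such that $A'=A$ on $B_{1/2}$, $A'$ is neutral outside $B_1$, $w'\in C(\overline B_K)$, $|w'|\le C$, and $|w-w'|\le\varepsilon$ on $B_{1/2}$.
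\end{lemma}

\begin{proof}
Put $\delta=\varepsilon/(2K+2)$. By (N-1), $w$ is within $\delta$ on $\partial B_1$ of a polynomial $f$ from a finite list that does not depend on $(A,w)$. Let $w_1\in C^2(\overline B_1)$ solve (\ref{nd}) with boundary values $f$. Then $|w-w_1|\le\delta$. By (N-3), $\partial_rw_1$ is within $\delta$ on $\partial B_1$ of a polynomial $f_1$ from another such list.

Expansion in spherical harmonics gives a harmonic function $h$ on $\R^n\setminus\{0\}$ with $h=f$ and $\partial_rh=f_1$ on $\partial B_1$. Only finitely many functions $h$ occur. Let $\hat w$ equal $w_1$ in $B_1$ and $h$ outside.

Let $A_j$ be a H\"older continuous admissible field, equal to $A$ on $B_{1-1/j}$ and neutral outside $B_1$. Let $v_j$ be the corresponding solution in $B_K$ with boundary values $h$. Then $|v_j|\le C$. A subsequence converges uniformly to some $v\in\cN(B_K)$, which solves (\ref{nd}) with the field $A$ in $B_1$ and is harmonic outside $\overline B_1$. It suffices to show that $|v-\hat w|\le2K\delta$, for then we may take $w'=v_j$ with $j$ large.

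Put $b=K-\max(|x|,1)$, and suppose that $v-\hat w-2\delta b$ has a positive maximum $m$. This function is a solution in $B_1$, is subharmonic outside $\overline B_1$, and vanishes on $\partial B_K$. So the maximum is attained at a point $y\in\partial B_1$. On this sphere, the radial derivative of $\hat w+2\delta b$ is at least $f_1-\delta$ from inside and equals $f_1-2\delta$ from outside. Hence, near $y$,
\[
v\le m+f(x/|x|)+t\big(f_1(x/|x|)-\tfrac32\delta\big)-\tfrac14\delta|t|,
\]
with equality at $y$. This contradicts (N-4). Thus $v-\hat w\le2K\delta$, and the opposite bound follows by changing signs.
\end{proof}

\begin{lemma}\label{inner}
Given $D$, there are $c,C>0$ with the following property. Let $R\ge4$, and let $(A,u)$ be a classical pair in $B_R$ with $u\in C(\overline B_R)$, $[u]_1\ge1$ and $[u]_4\le D$. Then there is a classical pair $(A',u')$ with the same boundary values, such that $A'$ is neutral on $B_1$, $A'=A$ outside $B_2$, and
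\[
[u']_3\le C,\qquad\sup_{B_{1/2}}|D^2u'|\ge c.
\]
\end{lemma}

\begin{proof}
Subtracting an affine function, assume $|u|\le D$ on $B_4$. For $0<\delta<1$, choose $A'$ neutral on $B_1$ and equal to $A$ outside $B_{1+\delta}$. Let $u'$ be the solution with the boundary values of $u$.

By the maximum principle, $m=\max|u-u'|$ is attained at a point $y\in\overline B_{1+\delta}$. Changing signs if necessary, assume $u(y)-u'(y)=m$. Then $v=u'+m$ satisfies $v\ge u\ge-D$ on $B_4$ and $v(y)=u(y)\le D$. Harnack's inequality gives $|v|\le C$ on $B_3$. This proves the first bound, for every $\delta$.

Suppose that no $c$ works in the second bound. Then there is a sequence of pairs, with $\delta\to0$, along which $D^2v\to0$ on $B_{1/2}$. Pass to limits, again denoted $u,v,y$. We have
\[
u,v\in\cN(B_3),\qquad u\le v,\qquad u(y)=v(y),\qquad y\in\overline B_1,\qquad[u]_1\ge1.
\]
The function $v$ is harmonic in $B_1$ and affine on $B_{1/2}$, so it is affine on $B_1$. Subtract this affine function from both $u$ and $v$, so that $v=0$ on $\overline B_1$.

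By (N-3), $v=t\,G(x/|x|)+O(t^{1+\theta})$ for $t\ge0$, with $G$ continuous. If $G$ were negative at some point of the sphere, then $v\le-a(t+|t|)$ near that point for some $a>0$, contrary to (N-4). The same applies to $-v$. Thus $G=0$, and $v=O(t^{1+\theta})$ for $t\ge0$.

By (N-2), $u\le at$ in $B_1$ for some $a>0$. In particular $y\in\partial B_1$. For small $t\ge0$ we have $u\le v\le at/4$. So $u\le at/2-a|t|/4$ near $y$, with equality at $y$. This again contradicts (N-4).
\end{proof}

\begin{proposition}\label{makeq}
If $r\le1/16$ and $\omega(16r)\le D\omega(r)$, there is a quadratic cell with $\rho\le r$ and $g\rho^2\ge c\,\omega(r)$. The constant $c$ depends only on $n$, $\Lambda$ and $D$.
\end{proposition}

\begin{proof}
Consider any classical pair $(A,U)$ in $B_K$, with $A$ neutral outside $B_1$ and $|U-q|\le1$ on $\partial B_K$. The function $\tr(AD^2q)$ is bounded and vanishes outside $B_1$. The function $-\sqrt{1+|x|^2}$ is $1$-Lipschitz, concave, and uniformly concave on $B_1$. Using a multiple of it as a barrier gives
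\begin{equation}\label{barrier}
|U-q|\le1+C_0K\quad\text{in }B_K,
\end{equation}
where $C_0=C_0(n,\Lambda)$. Fix $K\ge4$ with $1+C_0K\le\eta_0K^2$.

Write $M=\omega(r)$. Lemma \ref{approx} and a dilation by $4$ give a classical pair $(A,w)$ in $B_2$ with $|w|\le2$ and $[w]_{4r}\ge M/2$. Apply Lemma \ref{outer} with $\varepsilon=1/(4D)$, obtaining $(A',w')$ with $|w'|\le C_1$. Since $w-w'$ is a solution in $B_{1/2}$, we have $[w-w']_{4r}\le\varepsilon\,\omega(8r)\le M/4$. Thus $[w']_{4r}\ge M/4$.

Let $u_0$ be the solution for $A'$ in $B_K$ with boundary values $q$. For one choice of sign, $u=u_0\pm w'/C_1$ satisfies $[u]_{4r}\ge M/(4C_1)$. By (\ref{barrier}), $[u]_{16r}\le C\omega(16r)\le CM$.

Apply Lemma \ref{inner} at the scale $4r$. We obtain a classical pair whose solution $U$ has the boundary values of $u$, and whose field is neutral on $B_{4r}$ and outside $B_1$. Moreover $[U]_{12r}\le CM$, and $|D^2U(x_0)|\ge cMr^{-2}$ at some $x_0\in B_{2r}$. Since $U$ is harmonic in $B_{4r}$, we have $|D^3U|\le CMr^{-3}$ on $B_{3r}$.

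Let $p$ be the quadratic Taylor polynomial of $U$ at $x_0$, and let $g=|D^2p|/|D^2q|\ge cMr^{-2}$. Then $|U-p|\le\eta_0gs^2$ on $B(x_0,s)$, where $s$ is a small constant multiple of $r$. By (\ref{barrier}), the function $K^{-2}U(Kx)$ satisfies the hypotheses of Lemma \ref{close}, with the ball $B(x_0/K,s/K)$. That lemma gives the required cell.
\end{proof}

The following theorem completes the proof of the Main Theorem. Its algorithm searches for cells directly, so it does not need the values of the non-effective constants above.

\begin{theorem}
We have $\anon=\min(\beta,1)$, and $\beta$ is computable from $n$ and $\Lambda$. If $\beta<1$, then parts (a) and (b) of the Main Theorem hold for (\ref{nd}).
\end{theorem}

\begin{proof}
\emph{The exponent and part (a).} Theorem \ref{omsharp} bounds the distance from a solution to the affine functions on every small ball. By Campanato's characterization of H\"older spaces, solutions are locally $C^{0,\beta}$ if $\beta<1$, and locally $C^{0,\alpha}$ for all $\alpha<1$ otherwise.

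Choose $u_k\in\cN(B_1)$ with $|u_k|\le1$ and $[u_k]_{1/k}\ge k^{-\beta}/2$. For $1/k\le r<1$ we have $[u_k]_{1/k}\le C(kr)^{-\beta}[u_k]_r$, so $[u_k]_r\ge cr^\beta$. A subsequential limit $u\in\cN(B_1)$ satisfies $\osc_{B_r}u\ge[u]_r\ge cr^\beta$ for all $r<1$. This proves the formula for $\anon$, and (a).

\emph{Part (b).} Take a cell from Theorem \ref{omsharp}, and write $\mu=g\rho^2=\rho^{\alpha'}$. Then $0\le\alpha'-\beta\le C/\log(1/\rho)$, so $\rho<\mu<1$ when $\rho$ is small. The functions (\ref{series}) converge uniformly to some $u\in\cN(\R^n)$. Away from the fixed point of $S$, this limit is a classical solution for the field $A_\infty=\lim A_k$. On $B_1$ we have $A_\infty\circ S=A_\infty$, and $u\circ S-\mu u$ is affine. Since $\mu\notin\{1,\rho\}$, adding a suitable affine function to $u$ makes this difference zero. Translate and extend as in Proposition \ref{iterate}.

\emph{Lower bounds for $\beta$.} By (N-1), the restrictions of a solution with $|u|\le1$ to the balls $\overline B_{1-1/j}$, $j\ge2$, lie in an effectively given product of H\"older balls. With the uniform metric on each factor, this product is computably compact.

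Compatibility of the restrictions is expressed by a computable sequence of closed conditions. So is the inequality $\cP^+(D^2u)\ge0$. It says that, for each rational quadratic polynomial $\varphi$ with $\cP^+(D^2\varphi)<0$ and each closed rational ball in $B_1$, the value of $u-\varphi$ at the center is at most its maximum on the boundary. The other Pucci inequality is the same condition on $-u$. By Lemma \ref{max}, $\omega(2^{-k})$ is upper semicomputable. Hence $\beta=\sup_kk^{-1}\log_2(1/\omega(2^{-k}))$ is lower semicomputable.

\emph{Upper bounds for $\beta$.} Enumerate the rational balls $B(x_0,2s)\subset B_{1/4}$, the rationals $g>0$, the rational affine functions $\ell$ and the rational polynomials $R$. For each choice put
\[
P=\chi_1(gq+\ell)+(1-\chi_1)(q+\chi_2R).
\]
Here $\chi_1$ and $\chi_2$ are standard computable smooth cutoffs, equal to $1$ on $B(x_0,s)$ and $B_{1/4}$, and supported in $B(x_0,2s)$ and $B_{1/2}$, respectively. Let $\delta=\eta_0\min(1,gs^2)$. Accept $P$ if
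\[
\cP^-(D^2P)<\delta\quad\text{and}\quad\cP^+(D^2P)>-\delta\quad\text{on }\overline B_1.
\]
This condition is semi-decidable.

Suppose that $P$ is accepted. It is harmonic on $B(x_0,s)$ and outside $B_{1/2}$. So a partition of unity gives a smooth admissible $A$, neutral on those two sets, with $|\tr(AD^2P)|<\delta$. The solution $U$ of (\ref{nd}) in $B_1$ with boundary values $q$ satisfies $|U-P|\le\delta$, by comparison with $\delta(1-|x|^2)$. Lemma \ref{close} applies, and we output the valid bound
\begin{equation}\label{output}
\beta\le\frac{\log\big(g(c_0s)^2\big)}{\log(c_0s)}.
\end{equation}

To see that these bounds approach $\beta$, take a cell from Theorem \ref{omsharp} and shrink it by the factor $4$, replacing $U(x)$ by $U(4x)/16$. Choose a rational ball $B(x_0,2s)$ inside its inner ball, with $s\ge\rho/16$. The shrunken solution has the form $P$, with real $g$ and $\ell$ and with a $C^2$ function $R$, and it satisfies Pucci's inequalities exactly. All sufficiently close rational approximations of $g$, $\ell$ and $R$, the last in $C^2(\overline B_1)$, are therefore accepted. For them the right side of (\ref{output}) is at most $\beta+C/\log(1/\rho)$. Since $\rho$ can be arbitrarily small, $\beta$ is upper semicomputable.
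\end{proof}

\end{document}
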